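\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newcommand{\qed}{$\hfill\Box$}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newtheorem{theo}[prop]{Theorem}

\begin{document}

\title{\bf Optimal Breuer--Major Rates without Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n=n^{-1/2}\sum_{k=1}^n f(X_k)$, where $X$ is a stationary Gaussian sequence and $f$ is a centered measurable function satisfying the assumptions of the Breuer--Major theorem. We bound the Kolmogorov and Wasserstein distances between $S_n$ and a normal law without asking any regularity of $f$. For real-valued $X$, a finite third moment of $f(X_0)$ gives the rate $n^{-1/2}$ whenever the covariances are summable. For every Hermite rank and every admissible power decay of the covariances, we obtain a rate that is optimal. For ranks three and higher, these rates improve on the known ones even for smooth functions. The results extend to vector-valued sequences under a nondegeneracy condition.
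\end{abstract}

\section{Introduction}

Let $X=(X_k)_{k\in\Z}$ be a centered stationary Gaussian sequence in $\R^d$, normalized so that $X_0\sim N_d(0,I_d)$. Let $\rho(k)$ be the operator norm of the matrix $\E[X_0X_k^T]$. Given a measurable $f:\R^d\to\R$ with $\E[f(X_0)]=0$ and $\E[f^2(X_0)]<\infty$, put
\[
S_n=\frac1{\sqrt n}\sum_{k=1}^n f(X_k),\qquad \sigma_n^2=\Var(S_n).
\]
Write $f=\sum_{m\ge q}f^{[m]}$, where $f^{[m]}$ is the part of degree $m$ of the Hermite expansion and $f^{[q]}\ne0$. The integer $q\ge1$ is the {\sl Hermite rank} of $f$. The following result is due to Breuer and Major \cite{BM} for $d=1$, and to Arcones \cite{AR} in general.

\begin{theo}[Breuer--Major theorem]\label{BM}
If $\sum_{k\in\Z}\rho(k)^q<\infty$, then $\sigma_n^2$ has a finite limit $\sigma^2$, and $S_n$ converges in law to $S\sim N(0,\sigma^2)$.
\end{theo}

This statement asks no smoothness of $f$, and neither does the Berry--Esseen theorem for independent summands. One is thus led to the following question.

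\begin{quotation}
\noindent{\bf Problem.} {\sl What is the best rate of convergence in Theorem \ref{BM}, and does it hold for every measurable $f$ with a finite third moment?}
\end{quotation}

Nourdin, Peccati and Podolskij \cite{NPP} gave a bound valid for every square integrable $f$; see \cite{BS} for triangular arrays. Their bound is obtained by truncating the Hermite expansion, and its constants grow at least exponentially with the level of truncation. For an indicator function, it therefore decays only like a power of $\log n$.

Later improvements concern $d=1$ and differentiable functions. They hold in total variation, a distance in which convergence fails when $f$ takes finitely many values. Set $\Sigma_x=\sum_{|k|<n}\rho(k)^x$, and let $\mathbb D^{k,p}$ denote the Gaussian Sobolev spaces. The known rates for $S_n/\sigma_n$ are as follows.
\begin{itemize}
\item For $q=1$, the rate is $n^{-1/2}$ if $f\in\mathbb D^{1,4}$ \cite{NPY}.
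\item For $q=2$, the rate $n^{-1/2}\Sigma_{3/2}^2$ holds if $f\in\mathbb D^{6,8}$ \cite{NZ}, or if the function obtained by taking absolute values of the Hermite coefficients is in $\mathbb D^{3,8}$ \cite{KN}. A slower rate holds on $\mathbb D^{1,4}$ \cite{NNP}.
\item For $q\ge3$, under further regularity assumptions, \cite{NZ,KN} give
\begin{equation}\label{old}
n^{-1/2}\Sigma_2^{1/2}\big(\Sigma_{q-1}+\Sigma_1^{1/2}\big).
\end{equation}
\end{itemize}
When $f$ is a single Hermite polynomial, the exact rate is given by the third and fourth cumulants \cite{BBNP,NPopt}. Berry--Esseen theorems for functions of independent innovations, such as \cite{Ji}, apply to some nonsmooth $f$, but they need the decay of coupling coefficients, which the assumptions of Theorem \ref{BM} do not provide. The recent work \cite{MPZ} proves the functional form of Theorem \ref{BM} for all square integrable $f$.

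In this paper we solve the Problem for $d=1$. We also solve it for $d\ge2$ when no two of the vectors $X_k$ are perfectly correlated in any direction. The proof uses characteristic functions. Its main step is an expansion of $\E\prod_jU(X_j)$, to any polynomial accuracy, for an arbitrary unimodular function $U$ that is close to $1$ in $L^2$. Repeated use of the Cauchy--Schwarz inequality then reduces all frequencies up to order $\sqrt n$ to this situation.

Several ingredients are borrowed. We run a Lindeberg-type argument along a Brownian filtration, in the spirit of martingale embeddings \cite{EMZ}. The iterated Cauchy--Schwarz inequality is that of Gowers \cite{Go}. Graph sums are estimated by ordering the edges, as in Hepp \cite{He}. Our cumulant bound is a relative of the moment bounds of Taqqu \cite{Ta} and Bardet and Surgailis \cite{BS}.

Section \ref{S2} states the results, Section \ref{S3} collects the tools, and Section \ref{S4} contains the proofs.

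\section{Statement of the main results}\label{S2}

From now on, the assumptions of Theorem \ref{BM} hold and $\sigma>0$. We let $Z\sim N(0,1)$, and write ${\bf d}=d_{Kol}+d_W$ for the sum of the Kolmogorov and Wasserstein distances. We assume that {\sl at least one} of the following conditions is satisfied:
\begin{description}
\item[(A1)] $\rho(k)<1$ for every $k\ne0$;
\item[(A2)] $f\in\mathbb D^{1,2+\delta}$ for some $\delta>0$.
\end{description}
{\sl For $d=1$ this is no restriction.} Indeed, $\rho(k)=1$ would give $X_k=\pm X_0$, hence $\rho(mk)=1$ for all $m$, which contradicts $\sum\rho^q<\infty$.

\medskip
\noindent{\bf Remark on notation.} Let $a_1\ge\dots\ge a_{2n-1}$ be the numbers $\rho(k)$, $|k|<n$, arranged in decreasing order. Define
\begin{align*}
\tau_n&=n^{-1/2}\sum_{1\le j\le k<2n}a_j^{\lceil q/2\rceil}a_k^{q}\ \le\ n^{-1/2}\,\Sigma_{3q/4}^2,\\
\zeta_n^4&=n^{-1}\Sigma_1\Sigma_{q-1/2}^2\quad(q\ge2),\qquad\qquad \zeta_n^4=n^{-1}\quad(q=1),\\
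\eps_n&=\tau_n+\zeta_n^4,\\
L_n&=\E\big[f^2(X_0)\min(1,|f(X_0)|/\sqrt n)\big].
\end{align*}
H\"older's inequality gives
\begin{equation}\label{holder}
\Sigma_x\le Cn^{1-x/q}\qquad(0\le x\le q).
\end{equation}
Applied separately to a small initial portion of the sum and to the rest, it gives $\Sigma_x=o(n^{1-x/q})$ for $0<x<q$. Thus $n^{-1/2}\le\eps_n\to0$. The quantity $L_n\to0$ is the classical error term for independent summands \cite{Pe}.

\begin{theo}[Berry--Esseen bounds in the Breuer--Major theorem]\label{main}
The following bounds hold for all large $n$, with constants that do not depend on $n$.\\[1ex]
{\bf (1)} If $\E|f(X_0)|^{2+\delta}<\infty$ for some $\delta>0$, then
\[
{\bf d}(S_n/\sigma_n,Z)\le C(L_n+\eps_n).
\]
In particular, ${\bf d}(S_n/\sigma_n,Z)\le C\eps_n$ if $\E|f(X_0)|^3<\infty$.\\[1ex]
{\bf (2)} With no moment assumption beyond $\E[f^2(X_0)]<\infty$, for every $\eta\in(0,1)$,
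\[
{\bf d}(S_n/\sigma_n,Z)\le C_\eta\big(L_n+\eps_n^{1-\eta}\big).
\]
{\bf (3)} Both bounds hold for ${\bf d}(S_n,S)$ after adding $C\sum_{k\in\Z}\min(1,|k|/n)\rho(k)^q$.
\end{theo}

For ranks one and two, we recover the rates previously known for smooth functions.

\begin{cor}\label{cor}
Let $d=1$ and $\E|f(X_0)|^3<\infty$. If $\sum\rho(k)<\infty$, then ${\bf d}(S_n/\sigma_n,Z)\le Cn^{-1/2}$. If $q=2$, then ${\bf d}(S_n/\sigma_n,Z)\le Cn^{-1/2}\Sigma_{3/2}^2$.
\end{cor}
{\it Proof.} In the first case, $\tau_n\le n^{-1/2}\Sigma_1^2$ and $\zeta_n^4\le C/n$. In the second, $\Sigma_1\le C\sqrt n$. \qed

\medskip
The rate $n^{-1/2}$ cannot be improved, as independent lattice summands show. The next result gives the optimal rate for all other ranks. For $q\ge2$ and $\alpha>1/q$, set
\[
\beta=\begin{cases}\min\{\frac12,\ \alpha,\ \frac32(q\alpha-1)\}&\text{if $q$ is even},\\[.5ex]
\min\{\frac12,\ \alpha,\ 2(q\alpha-1)\}&\text{if $q$ is odd}.\end{cases}
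\]
Let $R_n=n^{-\beta}$, except that $R_n=n^{-1/2}\log n$ when $(q,\alpha)=(2,\frac23)$. As usual, $H_m$ is the $m$th Hermite polynomial.

\begin{theo}[Optimal rates]\label{opt}
Let $q\ge2$ and $\alpha>1/q$.\\[1ex]
{\bf (1)} If $\rho(k)\le C(1+|k|)^{-\alpha}$ and $\E|f(X_0)|^3<\infty$, then ${\bf d}(S_n/\sigma_n,Z)\le CR_n$.\\[1ex]
{\bf (2)} Let $d=1$, let $\E[X_0X_k]$ lie between two positive multiples of $(1+|k|)^{-\alpha}$, and let $f=H_q+H_{q+1}$. Then both $d_{Kol}(S_n/\sigma_n,Z)$ and $d_W(S_n/\sigma_n,Z)$ are at least $cR_n$ for large $n$, with $c>0$.
\end{theo}

For comparison, when $q\ge3$ and $\alpha<1$, the exponent provided by (\ref{old}) for such covariances is at most $\min\{\alpha/2,q\alpha-1\}$, which is strictly smaller than $\beta$.

\begin{ex}\rm{\bf (Exceedances of fractional Gaussian noise)}
Let $X$ be fractional Gaussian noise with Hurst index $H<3/4$, and let $f$ be the centered indicator of $\{|x|>u\}$, $u>0$. Here $q=2$ and $\alpha=2-2H$. The rate is $n^{-1/2}$ for $H<2/3$, $n^{-1/2}\log n$ for $H=2/3$, and $n^{6H-9/2}$ for $2/3<H<3/4$.
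\end{ex}

Two limitations should be noted. Unlike those of \cite{NPP}, our constants are not explicit. Also, for $d\ge2$ we leave open the case in which both (A1) and (A2) fail; an example is a discontinuous function of $X_k=(Y_k,Y_{k+1})$.

\section{Toolbox}\label{S3}

\subsection{Gaussian inequalities}

A {\sl replica process} $W=(W_j)_{j\in\Z}$ consists of a fixed finite number of independent copies of $X$, possibly together with an independent standard white noise. The matrix $\E[W_0W_k^T]$ again has norm $\rho(k)$. For a complex function $G$, we write $G_j=G(W_j)$ and $\|G\|_p=\|G_0\|_{L^p}$, and we call $j$ a {\sl site}. Covariances and joint cumulants $\kappa$ are multilinear, without complex conjugation.

Let $\Pi$ be the orthogonal projection onto polynomials of degree less than $q$. This space has finite dimension, so $\|\Pi G\|_2\le C_p\|G\|_p$ for $p>1$. Hermite components of degree $m$ at sites $j$ and $k$ have correlation at most $\rho(j-k)^m$. Hence
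\begin{equation}\label{cov}
|\Cov(G_j,G'_k)|\le\rho(j-k)^q\|G\|_2\|G'\|_2+\rho(j-k)\|\Pi G\|_2\|\Pi G'\|_2 .
\end{equation}
We also use the Gaussian H\"older inequality \cite[Theorem 1]{CDP}: if the covariance matrix of $(W_{j_1},\dots,W_{j_b})$ has operator norm at most $\lambda$, then
\begin{equation}\label{cdp}
\E\prod_{u=1}^b|G^u_{j_u}|\le\prod_{u=1}^b\|G^u\|_\lambda .
\end{equation}
For distinct sites, one may take $\lambda=\max_u\sum_{u'}\rho(j_u-j_{u'})\le Cb^{1-1/q}$.

\subsection{Sums over graphs}

An {\sl admissible graph} $\Gamma$ is a connected multigraph without loops on $\{1,\dots,v\}$, $v\ge2$, whose vertices are declared {\sl light} or {\sl heavy}, each light vertex having degree at least $q$. Let $h$ be the number of heavy vertices, and put $\ell=v+h$. Each edge $e=\{u,u'\}$, $u<u'$, carries an integer shift $l_e$. With $\rho_n=\rho\,{\bf 1}_{(-n,n)}$, define
\[
I(\Gamma)=n^{1-\ell/2}\sum_{j\in\Z^v,\ j_1=0}\ \prod_e\rho_n(j_u-j_{u'}+l_e).
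\]

\begin{lem}\label{graph}
For each admissible graph, the following bounds hold.
\begin{description}
\item[(i)] $I(\Gamma)\le Cn^{-h/(2q)}$.
\item[(ii)] $I(\Gamma)\le C\tau_n$ if $\ell=3$, and $I(\Gamma)\le C\zeta_n^\ell$ if $\ell\ge4$.
\item[(iii)] $I(\Gamma)\le Cn^{-1}(\Sigma_1+\Sigma_2\Sigma_{q-1}^2)$ if $\ell=4$ and $q\ge2$.
\end{description}
\end{lem}
{\it Proof.} Rank the integers in $(-n,n)$ so that $\rho$ equals $a_k$ at the one of rank $k$. For a nonzero term of the sum, give each edge the rank of its argument. Go through the edges by increasing rank, keeping those that merge two components of the graph kept so far. This produces a spanning tree with ranks $k_1\le\dots\le k_{v-1}$. The tree and these ranks determine $j$.

Let $N_i$ be the number of edges of $\Gamma$ between different components just before the $i$th merger. These edges have rank at least $k_i$. With $a_{k_0}=1$ and $N_v=0$, the term is therefore at most
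\begin{equation}\label{sector}
\prod_{i=1}^{v-1}(a_{k_i}/a_{k_{i-1}})^{N_i}=\prod_{i=1}^{v-1}a_{k_i}^{N_i-N_{i+1}} .
\end{equation}
This remains an upper bound if the $N_i$ are replaced by smaller numbers.

Suppose that, before the $i$th merger, $s_i$ components are single light vertices and there are $c_i$ others. Then $N_i\ge(qs_i+c_i)/2$. Say that a merger has type A, B or C according as two, one or none of the merged components are single light vertices. It decreases $(qs_i+c_i)/2$ by $q-\frac12$, $\frac q2$ or $\frac12$, respectively, and the final value of this quantity is $\frac12$. Subtracting $\frac12$ from our lower bounds after any chosen merger, we can thus bound (\ref{sector}) by $\prod a_{k_i}^{m_i}$, where
\[
m_i=q-\tfrac12,\ \tfrac q2,\ \tfrac12\quad\text{for types A, B, C,}
\]
except that one exponent of our choice is increased by $\frac12$. Summation over the ranks gives at most $\prod\Sigma_{m_i}$. Since $m_i\le q$ and $\sum m_i=(q(v-h)+h)/2$, (i) follows from (\ref{holder}).

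For (ii) and (iii), we may assume $h=0$. Indeed, attaching a new vertex to a heavy one by $q$ unshifted edges allows both to be declared light; this preserves $\ell$ and multiplies $I(\Gamma)$ by $\Sigma_q\ge1$. If $\ell=3$, use $N_1\ge\lceil3q/2\rceil$ and $N_2\ge q$ in (\ref{sector}). If $\ell\ge4$ and $q=1$, a spanning tree gives $I(\Gamma)\le Cn^{1-\ell/2}\le C\zeta_n^\ell$.

Now let $\ell\ge4$ and $q\ge2$. By H\"older's inequality,
\[
\frac{\Sigma_{q-1/2}\Sigma_{1/2}}n\le C\zeta_n^2,\qquad
\frac{\Sigma_{q/2}}{\sqrt n}\le C\zeta_n,\qquad
\Sigma_{q/2}\Sigma_{(q+1)/2}\le\Sigma_1\Sigma_{q-1/2}.
\]
The numbers of mergers of each type satisfy $n_A=n_C+1$ and $2n_A+n_B=\ell$. If $n_C\ge1$, give the extra $\frac12$ to a merger of type C. The contribution to $I(\Gamma)$ is at most
\[
\frac{\Sigma_{q-1/2}^2\Sigma_1}{n}\Big(\frac{\Sigma_{q-1/2}\Sigma_{1/2}}n\Big)^{n_C-1}\Big(\frac{\Sigma_{q/2}}{\sqrt n}\Big)^{n_B}\le C\zeta_n^\ell .
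\]
If $n_C=0$, then $n_B=\ell-2\ge2$. Giving the extra $\frac12$ to a merger of type B, we get
\[
n^{-1}\Sigma_{q-1/2}\Sigma_{q/2}\Sigma_{(q+1)/2}\,(\Sigma_{q/2}/\sqrt n)^{\ell-4}\le C\zeta_n^\ell .
\]
This proves (ii).

For (iii), note that $N_1\ge2q$ and $N_2\ge q+1$. If $N_3\ge2$, we may use the exponents $(q-1,q-1,2)$. If $N_3=1$, the graph consists of two pairs joined by one edge, each pair having at least $q$ internal edges. Then $N_1\ge2q+1$, and we may use $(q,q,1)$. \qed

\subsection{Cumulants of measurable functions}

\begin{lem}\label{cum}
Fix $m\ge2$, $p\in(1,2]$ and a replica process. There is a constant $C$ with the following property. For every $(j_1,\dots,j_m)$, the indices $1,\dots,m$ can be partitioned into {\rm clusters}, in such a way that the sites of a cluster are within distance $C$ of each other and equal sites lie in the same cluster. The partition depends only on the differences of the sites. If there are at least two clusters, then for all functions $G^1,\dots,G^m$,
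\[
|\kappa(G^1_{j_1},\dots,G^m_{j_m})|\le C\prod_Aw(A)\sum_\Gamma\ \prod_{\{A,A'\}\in\Gamma}\rho_{AA'} .
\]
Here $\rho_{AA'}=\max_{u\in A,u'\in A'}\rho(j_u-j_{u'})$, and the weights, assumed finite, are
\[
w(A)=\max_{\pi}\prod_{B\in\pi}\Big\|\prod_{u\in B}G^u_{j_u}\Big\|_{L^p},
\]
with $\pi$ running over the partitions of $A$. The sum is over admissible graphs on the clusters with edge multiplicities at most $q$. Any cluster $\{u\}$ with $\Pi G^u=0$ may be declared light; the others are heavy.
\end{lem}
{\it Proof.} Consider at most $m$ sites within distance $r$ of each other. The span of the corresponding coordinates of $W$ has an orthonormal basis whose coefficient vectors have $\ell^1$-norm at most some $\Lambda(r)$. This is because there are finitely many configurations up to translation.

Let $z_0>0$ be a small constant, chosen below. Put $r_0=0$, and choose $r_{i+1}>2r_i$ so that $\Lambda(r_i)^2\rho(k)\le z_0$ for $|k|>r_{i+1}$. Take the first interval $(r_i,r_{i+1}]$ containing none of the distances $|j_u-j_{u'}|$; then $i\le m^2$. The relation $|j_u-j_{u'}|\le r_i$ is an equivalence relation, and its classes are the clusters.

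Let $\xi_A$ be the orthonormal basis attached to $A$. For $A\ne A'$, write
\[
\E[\xi_A\xi_{A'}^T]=z_{AA'}M_{AA'},\qquad z_{AA'}=\Lambda(r_i)^2\rho_{AA'}\le z_0,
\]
where the entries of $M_{AA'}$ have modulus at most $1$. Now regard the $z_{AA'}=z_{A'A}$ as complex variables. Let $\mathcal R_z$ be the density of $(\xi_A)_A$ with respect to the standard Gaussian law. It is the exponential of a quadratic polynomial with coefficients $O(|z|)$. If $z_0$ is small in terms of $m$, $p$ and the dimension, $\mathcal R_z$ is holomorphic and bounded in $L^{p/(p-1)}$ on the polydisc of radius $2z_0$. Since the cumulant is a polynomial in the moments, it extends holomorphically to this polydisc. By H\"older's inequality, it is bounded there by $C\prod w(A)$.

The monomials in its Taylor series correspond to multigraphs on the clusters. Disconnected graphs have coefficient zero, because the cumulant vanishes when the clusters split into two independent groups. Next, fix $A$. In $\log\mathcal R_z$, the terms linear in $\xi_A$ vanish to first order in the variables $(z_{AA'})_{A'}$, and the quadratic ones vanish to second order. So a derivative of order $b$ of $\mathcal R_z$ in these variables, evaluated at zero, has degree at most $b$ in $\xi_A$. Consequently, graphs in which a light cluster has degree less than $q$ also have coefficient zero.

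Apply Cauchy's estimates to the remaining coefficients. Capping multiplicities at $q$ preserves admissibility, so summing geometric series concludes the proof. \qed

\medskip
For $m\ge2$, define
\[
\mathcal K(G^1,\dots,G^m)=n\sum|\kappa(G^1_{j_1},\dots,G^m_{j_m})|,
\]
where the sum is over tuples of diameter less than $n$, with $j_1=0$, in which no site occurs more than twice. By stationarity, $\mathcal K$ dominates the corresponding sum over $\{1,\dots,n\}^m$.

We estimate the part of $\mathcal K$ due to tuples with at least two clusters as follows. A function forming a cluster by itself is split into $G-\Pi G$, which is light, and $\Pi G$, which is heavy. We fix the partition and the relative positions inside the clusters, bound each $\rho_{AA'}$ by a sum, and sum over the positions of the clusters. If light clusters have weight at most $x/\sqrt n$ and heavy ones at most $y/n$, the result is at most
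\begin{equation}\label{summed}
C\sum_\Gamma x^{v-h}y^h\,I(\Gamma).
\end{equation}
This sum is over a finite family of admissible graphs that does not depend on $n$. If $m\ge3$, all of them have $\ell\ge3$.

\subsection{The Mayer expansion}

\begin{lem}\label{mayer}
Let $G,G'$ be bounded and centered, and let $\mathcal K_m$ be the largest value of $\mathcal K$ on $m$-tuples from $\{G,G'\}$. The formal series $\log\E\prod_{j=1}^n(1+uG_j)(1+u'G'_j)$ has no linear part. Its quadratic part is
\[
u^2\sum_{j<k}\E[G_jG_k]+u'^2\sum_{j<k}\E[G'_jG'_k]+uu'\sum_{j,k}\E[G_jG'_k].
\]
Its coefficients of total degree $m$ are bounded by
\[
C_m\sum n^{1-r}\mathcal K_{m_1}\cdots\mathcal K_{m_r},
\]
where the sum is over $r\ge1$ and $m_1+\dots+m_r=m$ with $m_i\ge2$.
\end{lem}
{\it Proof.} For $J\subset\{1,\dots,n\}\times\{1,2\}$, let $\kappa_J$ be the joint cumulant of the corresponding variables $uG_j$, $u'G'_j$. It vanishes if $|J|=1$. The expectation equals the sum of $\prod\kappa_{J_i}$ over all families of disjoint nonempty sets. By the Mayer expansion \cite[Chapter 5]{FV}, its logarithm is
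\begin{equation}\label{ursell}
\sum_{r\ge1}\ \sum_{J_1,\dots,J_r}\varphi(J_1,\dots,J_r)\,\kappa_{J_1}\cdots\kappa_{J_r}.
\end{equation}
The coefficient $\varphi$ depends only on the intersection graph of the $J_i$, vanishes if that graph is disconnected, and equals $1$ for $r=1$. The sets of size $m$ containing a given element have total weight at most $C\mathcal K_m/n$. Summing along a spanning tree of the intersection graph gives the bound. \qed

\section{Proofs}\label{S4}

\subsection{Preparation}

The only properties of $\eps_n$ used in the proof of Theorem \ref{main} are
\begin{equation}\label{P}
n^{-1/2}\le\eps_n\to0,\qquad I(\Gamma)\le C\eps_n^{\max(1,\ell/5)}\quad(\ell\ge3).
\end{equation}
The second follows from Lemma \ref{graph}(ii). We may assume $\delta\le1$. We treat Points (1) and (2) together, taking $\eta=0$ for Point (1), and we put
\[
\eps=L_n+\eps_n^{1-\eta},\qquad K=K_0\log(1/\eps),\qquad \frac1{p_0}=1-\frac1{4q}.
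\]
The constant $K_0\ge1$ is chosen in Section \ref{high}, and $n$ is large throughout.

A function $G$ of a replica process, allowed to depend on $n$, is called {\sl small} if
\[
|G|\le C,\qquad\|G\|_2^2\le CK/n,\qquad\|\Pi G\|_2\le CKn^{-1/p_0}.
\]
When (A1) fails, we also require $\|G\|_{2+\delta}^2\le CK/n$. All estimates below are uniform over small functions with given constants.

We write
\[
\omega_m=\eps^{\gamma m^{1/(2q)}},\qquad\text{so that}\quad\omega_a\omega_b\le\omega_{a+b}.
\]
The exponent $\gamma>0$ will be decreased finitely many times, but it {\sl never depends on $m$}, nor on the order $N$ introduced below. Multiplicative constants may depend on both. For $m\ge1$, any fixed power of $K$ multiplying $\omega_m$ is absorbed by halving $\gamma$. Recall also that $n^{-1/2}\le\eps$.

\begin{lem}\label{small}
Let $G^1,G^2,\dots$ be small.
\begin{description}
\item[(a)] $\mathcal K(G^1,G^2)\le Cn\|G^1\|_2\|G^2\|_2+C\omega_2\le CK$.
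\item[(b)] $\mathcal K(G^1,\dots,G^m)\le C\omega_m$ for $m\ge3$.
\item[(c)] Suppose $|R|\le|G^0G^1|$, where $|G^0|\le C$ and $\|G^0\|_2^2\le CK/n$. Then
\[
\|\Pi R\|_2\le CKn^{-1/p_0},\qquad\sum_{1\le j\ne k\le n}|\Cov(R_j,G^2_k)|\le C\omega_2 .
\]
\end{description}
\end{lem}
{\it Proof.} Point (a) follows from (\ref{cov}) and $n\Sigma_1n^{-2/p_0}\le Cn^{-1/(2q)}$. For the other two, we first note that
\begin{equation}\label{pair}
\|G^1_jG^2_k\|_{L^2}^2\le Cn^{-1-\gamma}\qquad(j\ne k).
\end{equation}
Under (A1), apply (\ref{cdp}) to $|G^1|^2,|G^2|^2$ with $\lambda=1+\sup_{k\ne0}\rho(k)<2$; this gives the bound $C(K/n)^{2/\lambda}$. Otherwise, use the Cauchy--Schwarz inequality and $\|G\|_4^4\le C\|G\|_{2+\delta}^{2+\delta}$.

(b) Apply Lemma \ref{cum} with $p=p_0$. There are boundedly many tuples with a single cluster, and each has two distinct sites. By (\ref{pair}), the moment of all $m$ factors is $O(\sqrt K\,n^{-1-\gamma/2})$. Every other product of moments in the cumulant is $O((K/n)^{3/2})$. These tuples thus contribute $O(\eps^\gamma)$.

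For the other tuples, observe that a product of two or more small functions is bounded and has $L^1$-norm $O(K/n)$. So (\ref{summed}) applies with $x=C\sqrt K$ and $y=CKn^{1/(4q)}$. Taking the geometric mean of Lemma \ref{graph}(i) and (\ref{P}), we bound each term by
\[
CK^mn^{h/(4q)}I(\Gamma)\le CK^m\eps^{\ell/10}.
\]
This proves (b) for $m$ up to any fixed value. It also settles, for every $m$, the tuples with at least $\sqrt m$ clusters.

In the remaining tuples, some cluster $A$ has more than $\sqrt m$ elements. By (\ref{cdp}) with $\lambda=\max(2,Cb^{1-1/q})$, a product of small functions involving $b$ distinct sites has $L^{p_0}$-norm at most $C(K/n)^{b/(p_0\lambda)}\le Cn^{-\gamma b^{1/q}}$. The cluster $A$ involves at least $\sqrt m/2$ distinct sites, and $b\mapsto b^{1/q}$ is subadditive. Hence $w(A)\le Cn^{-\gamma m^{1/(2q)}}$. Using this estimate for $A$ in the preceding bounds, we find that these tuples contribute at most $CK^mn^{1-\gamma m^{1/(2q)}}$. This suffices when $m$ is large.

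(c) Since $R$ is bounded and $\|R\|_1\le CK/n$, we have $\|R\|_{p_0}\le CKn^{-1/p_0}$, which gives the first claim. For pairs forming one cluster, (\ref{pair}) bounds the covariance by $C\sqrt K\,n^{-1-\gamma/2}+C(K/n)^{3/2}$. For the others, Lemma \ref{cum} with $R$ heavy bounds the sum by
\[
CnKn^{-1/p_0}\big(\Sigma_q\sqrt{K/n}+\Sigma_1Kn^{-1/p_0}\big)\le C\omega_2 .
\]
\qed

\subsection{An expansion for products}

Sums and products over sites now run over $\{1,\dots,n\}$, and $[w^m]$ denotes extraction of the coefficient of $w^m$.

\begin{prop}\label{exp}
Let $|U|=1$, with $U-1$ small. Put
\[
\mu=\E[U_0],\qquad c=\sum_{j<k}\Cov(U_j,U_k),\qquad g=U/\mu-1,\qquad
P_m=[w^m]\,e^{-cw^2}\,\E\prod_j(1+wg_j).
\]
For every $B>0$, there is an integer $N$ such that
\[
\E\prod_jU_j=\mu^ne^c\sum_{m=0}^NP_m+O(\eps^B).
\]
Moreover, $\sum_{m=0}^NP_m=1+o(1)$.
\end{prop}
{\it Proof.} By Lemma \ref{mayer},
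\begin{equation}\label{Pm}
\sum_mP_mw^m=\exp\Big(c(\mu^{-2}-1)w^2+\sum_{m\ge3}\Lambda_mw^m\Big),
\end{equation}
where $\Lambda_m$ is the coefficient of $w^m$ in $\log\E\prod(1+wg_j)$. Lemma \ref{small} gives $\Lambda_m=O(\omega_m)$ and $c=O(K)$, while $\mu-1=O(Kn^{-1/p_0})$. This proves the last assertion. The first is proved in four steps.

\medskip
{\bf (a)} {\it An approximate martingale.} Realize $W$ as the value at time $1$ of a process with independent increments, whose increment on $[s,s']$ has the law of $\sqrt{s'-s}\,W$. Let $(\F_s)$ be its filtration, and set
\begin{align*}
U_j(s)&=\E[U_j|\F_s],\qquad c(s)=\sum_{j<k}\E[(U_j-U_j(s))(U_k-U_k(s))],\\
M(s)&=e^{c(s)}\sum_{m\le N}[w^m]\,e^{-c(s)w^2}\,\E\Big[\prod_j\big(U_j(s)+w(U_j-U_j(s))\big)\Big|\F_s\Big].
\end{align*}
Then $M(1)=\prod U_j$ and $M(0)=\mu^ne^c\sum_{m\le N}P_m$.

The function $s\mapsto n\E|U_0(s)-\mu|^2$ is continuous, nondecreasing and $O(K)$. We can therefore cut $[0,1]$ into $O(K/\eps^2)$ intervals $[s,s']$ on each of which
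\[
\Delta_j=U_j(s')-U_j(s)\qquad\text{satisfies}\qquad n\|\Delta\|_2^2\le\eps^2 .
\]
Fix such an interval and put $D_j=U_j-U_j(s')$. Both $\Delta$ and $D$ are functions of the replica process formed by the three normalized increments. They are small, because integrating out Gaussian coordinates contracts $L^p$ and commutes with $\Pi$.

By Lemma \ref{small}(a), $|c(s)|\le CK$. Hence $|e^{c(s)}|\le\eps^{-C_1}$ with $C_1$ independent of $N$. It is thus enough to prove
\begin{equation}\label{step}
\E\big|\E[M(s')|\F_s]-M(s)\big|\le C|e^{c(s)}|\,\omega_N,
\end{equation}
since the total error is then $O(K\eps^{-2-C_1}\omega_N)$, and $N$ can be taken as large as we wish.

Let $c'=c(s)-c(s')=\sum_{j<k}\E[\Delta_j\Delta_k]$, which is $O(\omega_2)$ by Lemma \ref{small}(a). Define
\begin{align*}
\Psi(z,w)&=\E\Big[\prod_j(U_j(s)+z\Delta_j+wD_j)\Big|\F_s\Big],\\
Q(z,w)&=e^{-c'z^2-c(s')w^2}\Psi(z,w)=\sum_{a,b}Q_{ab}z^aw^b .
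\end{align*}
Then
\[
M(s)=e^{c(s)}\sum_{a+b\le N}Q_{ab},\qquad
\E[M(s')|\F_s]=e^{c(s)}\sum_{b\le N}[w^b]Q(1,w).
\]
By Taylor's formula in $z$, (\ref{step}) follows from the two estimates
\begin{align}
\E\big|\partial_z^{N+1}[w^b]Q(z,w)\big|&\le C\omega_N\qquad(0\le z\le1,\ b\le N),\label{E1}\\
\E|Q_{ab}|&\le C\omega_{a+b}\qquad(a+b\ge1).\label{E2}
\end{align}

{\bf (b)} {\it Randomization.} For $z\in[0,1]$, the number $U_j(s)+z\Delta_j$ lies in the closed unit disc, so it is the midpoint of two points of the unit circle. Let $\hat U_j$ be one of these two points, chosen according to the sign of an independent white noise $\xi_j$. Averaging over $\xi$ turns any product of distinct $\hat U_j$ into the product of the corresponding $U_j(s)+z\Delta_j$. Moreover,
\[
\|\hat U-1\|_2^2=2-2\operatorname{Re}\mu=\|U-1\|_2^2 .
\]
If $G$ is small, then so is $G/\hat U=G+(\hat U^{-1}-1)G$, by Lemma \ref{small}(c).

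\medskip
{\bf (c)} {\it Proof of (\ref{E1}).} Put $Y=\Delta/\hat U$ and $Y'=D/\hat U$. Then
\[
\frac1{a!}\,\partial_z^a[w^b]\Psi(z,w)=\E\Big[\prod_j\hat U_j\cdot T\Big|\F_s\Big],\qquad
T=\sum_{I,J}\prod_{j\in I}Y_j\prod_{j\in J}Y'_j,
\]
where $I,J$ are disjoint sets of sizes $a,b$. The left side thus has $L^1$-norm at most $(\E|T|^2)^{1/2}$.

Expand $\E|T|^2$ in cumulants. No site occurs more than twice. Take absolute values and sum each block of each partition separately. A block of size one contributes either $n|\E Y_0|=nz\|\Delta\|_2^2\le\eps^2$ or $n|\E Y'_0|=0$. By Lemma \ref{small}, a block of size two contributes $O(\omega_2)$ if it contains a factor $Y$ or $\bar Y$, and $O(K)$ otherwise. A block of size $m\ge3$ contributes $O(\omega_m)$. There are $2a$ factors $Y$ or $\bar Y$, so
\[
\E|T|^2\le CK^b\omega_{2a}.
\]
Finally, $\partial_z^ie^{-c'z^2}=O(|c'|^{i/2})$ and $c(s')=O(K)$. Leibniz's rule gives (\ref{E1}).

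\medskip
{\bf (d)} {\it Proof of (\ref{E2}).} Use the randomization with parameter $0$, and let $\mathcal G=\sigma(\F_s,\xi)$. Fix complex numbers $z,w$ of modulus one, and now put
\[
V=z\Delta+wD,\qquad Y=V/\hat U,\qquad c_*=c'z^2+c(s')w^2=\sum_{j<k}\E[V_jV_k].
\]
The homogeneous part of degree $m$ of $Q$ is
\[
\sum_{a+b=m}Q_{ab}z^aw^b=\E\Big[\prod_j\hat U_j\cdot T_m\Big|\F_s\Big],\qquad
T_m=[u^m]\,e^{-c_*u^2}\,\E\Big[\prod_j(1+uY_j)\Big|\mathcal G\Big].
\]
Let $Y'$ be obtained from $\bar Y$ by resampling the increments after time $s$. Given $\mathcal G$, the families $Y$ and $Y'$ are independent and centered. Hence $\E[Y_jY'_k]=0$ for all $j,k$, and
\begin{equation}\label{Tm}
\E|T_m|^2=[u^mu'^m]\,e^{-c_*u^2-\bar c_*u'^2}\,\E\prod_j(1+uY_j)(1+u'Y'_j).
\end{equation}
Lemma \ref{small}(c), applied to $R=Y-V$, gives $\sum_{j<k}\E[Y_jY_k]=c_*+O(\omega_2)$. By Lemmas \ref{mayer} and \ref{small}, the logarithm of the series in (\ref{Tm}) therefore has no terms of degree less than two, and its coefficients of degree $i$ are $O(\omega_i)$ for every $i\ge2$. Exponentiating, we get $\E|T_m|^2\le C\omega_{2m}$, uniformly in $z,w$. Since the $Q_{ab}$ are Fourier coefficients in $(z,w)$, (\ref{E2}) follows. \qed

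\subsection{Low frequencies}\label{low}

Let $\phi_n(t)=\E[e^{itS_n}]$ and $\psi_n(t)=e^{-\sigma_n^2t^2/2}$. We write $\theta=t/\sqrt n$ and $\langle t\rangle=1+|t|$.

\begin{prop}\label{plow}
Fix $B,C_0>0$. For $|t|\le C_0\sqrt K$,
\[
\phi_n(t)=\psi_n(t)(1+E_n(t))+O(\eps^B),\qquad
|E_n(t)|+|tE_n'(t)|\le C\eps\,t^2\langle t\rangle^C .
\]
\end{prop}
{\it Proof.} Take $U=e^{i\theta f}$ and $R=U-1-i\theta f$. Set $f_*=1+|f|$, $\Theta=|\theta|f_*\min(1,|\theta|f_*)$ and $\mathsf D=t\,\frac d{dt}$. We have $|\mu-1|+|\mathsf D\mu|\le C\theta^2$ and
\[
|g|\le C\min(1,|\theta|f_*),\qquad|\mathsf Dg|\le C|\theta|f_*,\qquad|R|+|\mathsf DR|\le C\Theta .
\]
Since $\Pi(U-1)=\Pi R$ and $\|\Theta\|_{p_0}\le C|\theta|^{2/p_0}$, the function $U-1$ is small. We define $E_n$ by $\psi_n(1+E_n)=\mu^ne^c\sum_{m\le N}P_m$, with $N$ given by Proposition \ref{exp}.

Choose $p=1+\delta/2$ for Point (1), and $1/p=1-\eta/(2q)$ for Point (2). Use $\Theta\le\theta^2f_*^2$ in the first case, and $\Theta\le(|\theta|f_*)^{2/p}$ in the second. In both cases,
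\[
\|\Theta\|_p\le y/n,\qquad y=C|t|\langle t\rangle\,n^{\eta/(2q)} .
\]
We also have
\begin{equation}\label{near}
n\,\E[|\theta|f_*\Theta]\le C\eps\,t^2\langle t\rangle .
\end{equation}
The majorants above are nondecreasing functions of $f_*$. A product of such functions, evaluated at different sites, is at most the sum over these sites of the same product evaluated at a single site. We use this remark to bound mixed moments.

Consider $\mathcal K(g,\dots,g)$ with $m\ge3$ arguments, one of which may be replaced by $\mathsf Dg$. By the remark and (\ref{near}), tuples with one cluster contribute $O(\eps t^2\langle t\rangle)$. For the other tuples, the remark shows that clusters with two or more elements have weight $O(y/n)$. The same bound holds for $\Pi g$ and $\Pi\mathsf Dg$, since $\Pi f=0$. So (\ref{summed}) applies with $x=C|t|$. By Lemma \ref{graph}(i) and (\ref{P}),
\begin{equation}\label{far}
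n^{\eta h/(2q)}I(\Gamma)\le C\eps_n^{1-\eta}\qquad(\ell\ge3).
\end{equation}
Thus $\mathcal K=O(\eps t^2\langle t\rangle^C)$ for $m\ge3$. For $m=2$, (\ref{cov}) gives $\mathcal K=O(t^2\langle t\rangle^2)$. Differentiating (\ref{ursell}) term by term, we conclude that
\[
|\Lambda_m|+|\mathsf D\Lambda_m|\le C\eps\,t^2\langle t\rangle^C\qquad(m\ge3).
\]
The same estimate holds for $c(\mu^{-2}-1)$.

It remains to show that
\begin{equation}\label{second}
n\log\mu+c=-\sigma_n^2t^2/2+O(\eps\,t^2\langle t\rangle^2),
\end{equation}
with the same bound for $\mathsf D$ of the remainder. Taylor's formula and (\ref{near}) give $n\log\mu=-t^2\|f\|_2^2/2$ up to such a remainder. Next,
\[
c+\theta^2\sum_{j<k}\E[f(X_j)f(X_k)]
=i\theta\sum_{j\ne k}\Cov(f(X_j),R_k)+\sum_{j<k}\Cov(R_j,R_k).
\]
Pairs forming one cluster are controlled by (\ref{near}). For the others, apply Lemma \ref{cum} with $\theta f$ light and $R$ heavy. The resulting graphs have $\ell=3$ or $\ell=4$, and (\ref{far}) applies. The same argument works for $\mathsf DR$. This proves (\ref{second}).

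Since $\eps\langle t\rangle^C\to0$ uniformly on our range, the proposition follows from (\ref{Pm}). \qed

\subsection{High frequencies}\label{high}

\begin{prop}\label{phigh}
For every $B>0$, one can choose $K_0$, $\theta_0\in(0,1]$ and $t_0=O(\sqrt K)$ so that
\[
|\phi_n(t)|\le C\eps^B\qquad\text{for }t_0\le|t|\le\theta_0\sqrt n .
\]
\end{prop}
{\it Proof.} {\bf (a)} {\it Suppose that (A2) holds.} Take $t_0=\sqrt K$, $b=t_0/|t|$, $a=\sqrt{1-b^2}$, and
\[
F(x,y,y')=b^{-1}\big(f(ax+by)-f(ax+by')\big).
\]
We evaluate $F$ on three independent copies of $X$. Conditioning on the first copy and using the Cauchy--Schwarz inequality, we get
\[
|\phi_n(t)|^2\le\E\prod_jU_j,\qquad U=e^{it_0F/\sqrt n}.
\]
Along the path $x\cos s+y\sin s$, position and velocity are independent standard Gaussian vectors. Integrating along it gives $\|F\|_{2+\delta}\le C\|\nabla f\|_{2+\delta}$, uniformly in $b$. Also $\Pi F=0$, and
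\[
\Var\Big(\frac1{\sqrt n}\sum_jF_j\Big)
=2\sum_{m\ge q}\frac{1-a^{2m}}{b^2}\Var\Big(\frac1{\sqrt n}\sum_jf^{[m]}(X_j)\Big)\ge2\sigma_n^2 .
\]
As in Section \ref{low}, $U-1$ is small. The proof of (\ref{second}) applies to $F$ in place of $f$, with remainder $O(K^2(n^{-\delta/2}+\eps_n))=o(1)$. Proposition \ref{exp} now gives $|\phi_n(t)|^2\le Ce^{-\sigma_n^2K}+C\eps^{2B}$, and it suffices to take $K_0$ large.

\medskip
{\bf (b)} {\it Suppose that (A2) fails.} Then (A1) holds, and $f$ is not a polynomial. Fix $\nu\ge q$ with $\sum_{k\ne0}\rho(k)^\nu\le\frac12$. For $0\le b\le b_0=(2\nu)^{-1/2}$, put $a=\sqrt{1-\nu b^2}$ and
\[
F_b=\sum_{e\in\{0,1\}^\nu}(-1)^{e_1+\dots+e_\nu}\,f\Big(ax+b\sum_{i=1}^\nu y^{i,e_i}\Big).
\]
We evaluate $F_b$ on $2\nu+1$ independent copies of $X$. Represent $X$ as $ax+b\sum_iy^{i,0}$, and apply the Cauchy--Schwarz inequality once in each of the processes $y^{i,0}$. This gives
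\begin{equation}\label{gowers}
|\phi_n(t)|^{2^\nu}\le\E\prod_jU_j,\qquad U=e^{i\theta F_b}.
\end{equation}

We next choose $b$. The map $b\mapsto F_b$ is continuous in $L^2$, as one sees by approximating $f$ by bounded continuous functions, and $F_0=0$. On the other hand, $F_{b_0}\ne0$. Indeed, $f^{[m]}\ne0$ for some $m\ge\nu$, and the Hermite component of degree $m$ of $F_{b_0}$ is a $\nu$th finite difference of this polynomial, which does not vanish identically. By Fatou's lemma, there are $c_0,\theta_0>0$ such that
\[
\|e^{i\theta F_{b_0}}-1\|_2^2\ge c_0\theta^2\qquad(|\theta|\le\theta_0).
\]
Let $t_0=\sqrt{K/c_0}$. For $t_0\le|t|\le\theta_0\sqrt n$, the intermediate value theorem provides $b$ such that
\[
\|U-1\|_2^2=K/n .
\]

Write $U=1-R+iV$, where $R=\frac12|U-1|^2$ and $V=\sin(\theta F_b)$. Exchanging $y^{i,0}$ and $y^{i,1}$ changes the sign of $V$, for each $i$. A monomial of degree less than $\nu$ involves neither variable of some such pair, so it is orthogonal to $V$. In particular, $\Pi V=0$. Since $\|\Pi R\|_2\le C\|R\|_{p_0}\le CKn^{-1/p_0}$, the functions $R$, $V$ and $U-1$ are small.

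We have $\mu=1-K/(2n)$. By Lemma \ref{small}(c), and then (\ref{cov}) with $\nu$ in place of $q$,
\[
|c|\le\Big|\sum_{j<k}\E[V_jV_k]\Big|+o(1)
\le\frac n2\|V\|_2^2\sum_{k\ne0}\rho(k)^\nu+o(1)\le\frac K4+o(1).
\]
Hence $|\mu^ne^c|\le Ce^{-K/4}$. Proposition \ref{exp} and (\ref{gowers}) give $|\phi_n(t)|^{2^\nu}\le Ce^{-K/4}+C\eps^{2^\nu B}$, and we take $K_0\ge2^{\nu+2}B$. \qed

\subsection{Proof of Theorem \ref{main}}

Take $B=4$ and $T=\theta_0/\eps\le\theta_0\sqrt n$. Enlarge $t_0$ by a constant factor, if necessary, so that $\psi_n(t_0)\le\eps^4$. Let $\chi_0$ be a cutoff with bounded derivative, equal to $1$ on $[-t_0,t_0]$ and vanishing outside $[-t_0-1,t_0+1]$. Decompose
\[
\frac{\phi_n(t)-\psi_n(t)}t=u_1(t)+u_2(t),\qquad u_1(t)=\frac{\chi_0(t)\psi_n(t)E_n(t)}t .
\]
Proposition \ref{plow} gives $|u_1|+|u_1'|\le C\eps e^{-\sigma^2t^2/4}$. Since $S_n$ is centered with bounded variance, we also have $|u_2|+|u_2'|\le C/\langle t\rangle$. Finally, Propositions \ref{plow} and \ref{phigh} give $|u_2(t)|\le C\eps^4/|t|$ on $[-T,T]$. On this interval, therefore,
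\[
\|u_1\|_{L^1}+\|u_1\|_{L^2}+\|u_1'\|_{L^2}\le C\eps,\qquad
\|u_2\|_{L^1}+\|u_2\|_{L^2}\le C\eps^2,\qquad\|u_2'\|_{L^2}\le C .
\]
Esseen's smoothing inequality \cite{Pe} yields
\[
d_{Kol}(S_n,\sigma_nZ)\le C\int_{-T}^T|u_1+u_2|\,dt+C/T\le C\eps .
\]

For the Wasserstein distance, take an independent integrable variable $\xi$ whose characteristic function $\chi$ is smooth and supported in $[-1,1]$. Adding $\xi/T$ to both $S_n$ and $\sigma_nZ$ changes their distance by $O(\eps)$. The new distance is the $L^1$-norm of the difference of the distribution functions. Up to a factor of modulus one, this difference has Fourier transform $(u_1+u_2)\chi(\cdot/T)$. Apply Carlson's inequality
\[
\|\check u\|_{L^1}\le C\|u\|_{L^2}^{1/2}\|u'\|_{L^2}^{1/2}
\]
to each of the two terms. This gives $d_W(S_n,\sigma_nZ)\le C\eps$, and proves Points (1) and (2). Note that $L_n\le n^{-1/2}\E|f(X_0)|^3$.

Point (3) follows from ${\bf d}(\sigma_nZ,\sigma Z)\le C|\sigma_n^2-\sigma^2|$ and (\ref{cov}). \qed

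\subsection{Proof of Theorem \ref{opt}}

{\bf (1)} Here $a_k\le Ck^{-\alpha}$. Let $q'=\lceil3q/2\rceil$. Then $\tau_n$ is of order at most $n^{-1/2}$, $n^{-1/2}\log n$ or $n^{3/2-q'\alpha}$, according as $q'\alpha>2$, $q'\alpha=2$ or $q'\alpha<2$. For odd $q$, the last quantity equals $(n^{2-2q\alpha})^{3/4}n^{-\alpha/2}\le n^{-\beta}$. For $q\ge3$, the logarithmic case has $\alpha<\frac12$ and is absorbed by $n^{-\alpha}$. Thus $\tau_n\le CR_n$. Similarly,
\[
\zeta_n^4\le C\big(n^{-1/2}+n^{-\alpha}+n^{2-2q\alpha}\big)\le CR_n,
\]
except that the first inequality needs a factor $\log^2n$ when $\alpha=2/(2q-1)$. For even $q$, this factor is harmless, because then $\beta=3\alpha/4$.

For odd $q$ and this value of $\alpha$, replace $\eps_n$ by
\[
\tau_n+\zeta_n^5+n^{-1}\big(\Sigma_1+\Sigma_2\Sigma_{q-1}^2\big)=O(n^{-\alpha}).
\]
This sequence satisfies (\ref{P}) by Lemma \ref{graph}(ii)--(iii), so the proof of Theorem \ref{main} applies to it.

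\medskip
{\bf (2)} Let $F=S_n/\sigma_n$, with cumulants $\kappa_m$. By the diagram formula, $\kappa_m$ is a positive combination of the sums $n^{-m/2}\sum_j\prod_e\E[X_{j_u}X_{j_{u'}}]$. These are indexed by the connected loopless multigraphs on $m$ vertices with degrees in $\{q,q+1\}$, and all their terms are positive.

The triangle with multiplicities $(\lceil q/2\rceil,\lceil q/2\rceil,\lfloor q/2\rfloor)$ gives
\[
\kappa_3\ge cn^{-1/2}\sum_{1\le j\le k\le n/2}j^{-\alpha\lceil q/2\rceil}k^{-\alpha q}.
\]
The path with multiplicities $(q,1,q)$ and the cycle with multiplicities $(1,q-1,1,q-1)$ give
\[
\kappa_4\ge c\big(n^{-\alpha}+n^{2-2q\alpha}\big).
\]
Thus $\kappa_3+\kappa_4\ge cR_n$. By Lemma \ref{graph} and the estimates in (1), also $\kappa_3+\kappa_4\le CR_n\log^2n$.

We now use the cumulant expansion of \cite{BBNP}. With $D$ the Malliavin derivative and $L$ the Ornstein--Uhlenbeck generator, set $\Xi_0=F$ and $\Xi_{s+1}=\langle DF,-DL^{-1}\Xi_s\rangle$. Then $\E[\Xi_s]=\kappa_{s+1}/s!$. Iterated integration by parts shows that $\phi(t)=\E[e^{itF}]$ satisfies
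\[
\phi'(t)=\Big(-t-\frac{i\kappa_3t^2}2+\frac{\kappa_4t^3}6\Big)\phi(t)+it^4\,\E[\Xi_4e^{itF}].
\]
By the product formula, $\Xi_4$ is a finite combination of multiple integrals of connected contractions of five kernels of $F$. Hence $\E[\Xi_4^2]$ is a finite combination of graph sums on ten vertices, all of degree at least $q$. Each graph is either connected or has two components of five vertices. Lemma \ref{graph} gives $\E[\Xi_4^2]\le C\zeta_n^{10}=o(R_n^2)$. Uniformly for $|t|\le1$, we deduce that
\[
\phi(t)-e^{-t^2/2}=e^{-t^2/2}\Big(-\frac{i\kappa_3t^3}6+\frac{\kappa_4t^4}{24}\Big)+o(R_n).
\]
Integrate against a nonzero smooth function $\chi\ge0$ supported in $(0,1)$. The right side has modulus at least $c(\kappa_3+\kappa_4)-o(R_n)$. The left side equals $\E[\hat\chi(F)]-\E[\hat\chi(Z)]$, where $\hat\chi(x)=\int e^{itx}\chi(t)dt$. Since $\hat\chi'$ is bounded and integrable, this difference is at most a constant times each of $d_W(F,Z)$ and $d_{Kol}(F,Z)$. \qed

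\end{document}
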